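\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\dx}{\,dx}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{A short existence proof for minimizers of\\
higher order Yang-Mills functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gastel and Scheven showed that two gauge invariant functionals containing
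$n-2$ derivatives of the curvature have minimizers over closed manifolds of
dimension $m\le2n$. The bundle can be prescribed if $m<2n$, and its Chern
classes $c_1,\ldots,c_{n-1}$ can be prescribed if $m=2n$. We give a short
proof in which no singularities have to be removed, because minimizing
sequences do not concentrate. Smoothness comes from one application of the
implicit function theorem. The exception is the functional containing $|F|^n$
with $n$ odd. For it we show that smoothness can fail, contrary to the
original statement, and we prove the optimal general regularity instead.
\end{abstract}

\section{Introduction}

The direct method for a gauge invariant energy in its critical dimension
usually takes a detour. In Sedlacek's treatment \cite{Se} of the Yang-Mills
functional on $4$-manifolds, Uhlenbeck's gauge theorem \cite{U2} produces a
limit away from finitely many points. One then shows that the limit solves the
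field equation, fills in the missing points \cite{U1}, and determines how much
of the topology has survived.

Gastel and Scheven \cite{GS} carried this out for the functionals
\[
  Y_n(A)=\int_M\big(|d_A^{*\wedge(n-2)}F_A|^2+|F_A|^n\big)\dx,\qquad
  Z_n(A)=\int_M\big(|D_A^{n-2}F_A|^2+|F_A|^2\big)\dx .
\]
Here $n\ge2$, $M$ is a closed Riemannian manifold of dimension $m\le2n$, $D_A$
is the full covariant derivative, and $d_A^{*\wedge k}=\cdots d_A^*d_Ad_A^*$
has $k$ alternating factors. Their main result \cite[Thms.~8.3 and~8.4]{GS}
asserts the existence of a smooth minimizer in two situations. For $m=2n$ the
competitors are the connections on all $SU(k)$-bundles with given Chern
classes $c_1,\ldots,c_{n-1}$. For $m<2n$ they are the connections on one given
bundle with compact structure group. The proof rests on a higher order version
of the removable singularity theorem of Petrache and Rivi\`ere \cite{PR}. We
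are not aware of another proof.

Two observations make most of this work unnecessary.
\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{The singular set is empty.} Changing a bundle inside a ball does
not change $c_1,\ldots,c_{n-1}$. A bubble in a minimizing sequence could
therefore be cut off, leaving admissible connections with too little energy.
So the limit lives on one of the bundles of the sequence, and there is nothing
to extend or to identify.
\item \emph{On a small ball, a critical point in Coulomb gauge is a
nondegenerate critical point of the gauge fixed functional.} For $Z_n$, and
for $Y_n$ with $n$ even, this functional is a continuous polynomial on
$W^{n-1,2}$. By the implicit function theorem, the translates of the critical
point depend smoothly on the translation vector. This means that it is smooth.
\end{enumerate}
We need no Weitzenb\"ock formulas, Lorentz spaces, gluing of infinitely many
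annuli, limits of Chern forms, or Morrey and Campanato iterations. Apart from
textbook facts on Sobolev spaces and linear elliptic systems, the only
analytic result we quote is Uhlenbeck's gauge theorem on a ball, which
\cite{GS} quote as well. No result of \cite{GS} is used.

The statement needs one correction. If $n$ is odd, the integrand $|F|^n$ of
$Y_n$ is not smooth at $F=0$, so the appeal to Schauder theory that ends
\cite[Sect.~7]{GS} does not yield $C^\infty$. For this functional we obtain a
minimizer of class $C^{3n-5,\tau}$ for all $\tau<1$, smooth where $F\ne0$. A
$U(1)$-example in each dimension $3\le m\le2n$ shows that it need not be
$C^{3n-4}$. Thus \cite[Thm.~8.4]{GS} is false as printed for $Y_n$ with $n$
odd. For the same functional, we neither prove nor refute that the particular
$SU(k)$-minimizers of \cite[Thm.~8.3]{GS} are $C^\infty$ at zeros of $F$; see
Remark~\ref{rem:odd}. Everything else in the two theorems is proved as stated.

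Several of our tools have a history. Continuity of transition functions
between Coulomb gauges is due to Taubes \cite{Ta} and Rivi\`ere \cite{Ri}. The
H\"older estimate we use is that of Shevchishin \cite{Sh} and Sil \cite{Si}.
Sil also proved that the topology stabilizes if the curvature does not
concentrate, and Section~\ref{sec:compact} is a higher order variant of this.
Cutting off a connection on a neck is familiar from \cite{U3} and
\cite[Sect.~4.4]{DK}, and splitting a minimizing sequence is the idea behind
concentration-compactness \cite{Li}. Observation (2) is Angenent's parameter
trick \cite{An}, with the truncated translations of Escher, Pr\"uss and
Simonett \cite{EPS}. See \cite{KL} for its use with rough data.

The argument is arranged as follows.
\begin{description}
\item[Section~\ref{sec:compact}.] \emph{Compactness} for sequences whose
curvature does not concentrate (Proposition~\ref{compact}), and a formula that
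identifies nearby bundles.
\item[Section~\ref{sec:neck}.] \emph{Absence of concentration} in minimizing
sequences (Proposition~\ref{nobubble}).
\item[Section~\ref{sec:reg}.] \emph{Regularity} of critical points in Coulomb
gauge (Theorem~\ref{reg}).
\item[Section~\ref{sec:ex}.] \emph{Existence of minimizers} for all $m\le2n$
and all compact groups (Theorem~\ref{main}). The two cases of \cite{GS} are
Corollaries~\ref{crit} and~\ref{sub}. The example for odd $n$ comes last and
is not part of the proof.
\end{description}

\section{Basics}\label{sec:basics}

\subsection{Connections and energies}

We assume $2\le m\le2n$, since all connections are flat if $m=1$. The compact
Lie group $G$ is viewed as a closed subgroup of some $O(N)$, and its Lie
algebra $\lie$ carries an invariant inner product. A \emph{bundle} is a smooth
principal $G$-bundle. In local trivializations, a bundle is a cocycle
$g_{\alpha\beta}:U_\alpha\cap U_\beta\to G$. A connection $A$ is a family of
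$\lie$-valued $1$-forms $a_\alpha$ with $a_\beta=g_{\alpha\beta}^*a_\alpha$,
where $g^*a=g^{-1}ag+g^{-1}dg$. Equivalently,
\begin{equation}\label{trans}
  dg_{\alpha\beta}=g_{\alpha\beta}a_\beta-a_\alpha g_{\alpha\beta}.
\end{equation}
The curvature is $F_a=da+a\wedge a$. We treat both functionals at once by
writing
\[
  E(A)=\int_M\big(|Q(A)|^2+|F_A|^q\big)\dx,\qquad e(A):=|Q(A)|^2+|F_A|^n,
\]
where $Q(A)=d_A^{*\wedge(n-2)}F_A$ and $q=n$, or $Q(A)=D_A^{n-2}F_A$ and
$q=2$. Both $Q(A)$ and $F_A$ are tensors with values in the adjoint bundle, so
their norms are gauge invariant. Replacing the metric $\gamma$ by
$r^{-2}\gamma$ multiplies each term of $e(A)\dx$ by $r^{2n-m}$.

\begin{lemma}\label{kato}
Every smooth connection on any bundle over $M$ satisfies
\[
  \|F_A\|_{L^n}^n\le C(M,n)\big(E(A)+E(A)^{n/2}\big).
\]
\end{lemma}

\textbf{Proof.} Only $Z_n$ needs an argument, and we give the one from
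\cite[Sect.~3]{GS}. Put $T_k=D_A^kF_A$. Kato's inequality
$|d|T_k||\le|T_{k+1}|$ and the scalar Sobolev inequality give
\[
  \|T_k\|_{L^{2n/(k+2)}}\le C\|T_{k+1}\|_{L^{2n/(k+3)}}+C\|T_k\|_{L^2}
  \qquad(0\le k\le n-3).
\]
Hence $\|F_A\|_{L^n}\le C\sum_{k\le n-2}\|T_k\|_{L^2}$. Integration by parts
gives $\|T_k\|_{L^2}^2\le C\|T_{k-1}\|_{L^2}\|T_{k+1}\|_{L^2}$, so the sum is
controlled by its first and last terms.\qed

\subsection{Counting derivatives}\label{sec:count}

We work on a coordinate ball. A \emph{monomial} in $a$ is a multilinear
expression $\partial^{j_1}a\,\#\cdots\#\,\partial^{j_\ell}a$ with smooth
coefficients. Its \emph{order} is $j_1+\ldots+j_\ell$, and its \emph{weight}
is its order plus $\ell$. As $m\le2n$, we have
$W^{n-1,2}\subset W^{j,2n/(j+1)}$ for $j\le n-1$. By H\"older's inequality, a
monomial of weight at most $w\le n$ is a continuous polynomial map
$W^{n-1,2}\to L^{2n/w}$.

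The terms of $F_a$ have weight $2$, and each of $d_a,d_a^*,D_a$ raises the
weight by at most one. Therefore
\begin{equation}\label{QLR}
  Q(a)=L_1a+R(a),
\end{equation}
where $L_1$ is $d^{*\wedge(n-2)}d$ or $D^{n-2}d$, and $R(a)$ is a sum of
monomials with at least two factors and weight at most $n$. In particular,
their order is at most $n-2$. We record two consequences.

(a) The maps $a\mapsto Q(a)\in L^2$ and $a\mapsto F_a\in L^n$ are continuous
polynomials on $W^{n-1,2}$. So on each bundle, $E$ has the same infimum over
smooth connections as over $W^{n-1,2}$-connections. The two maps also preserve
weak convergence, because their nonlinear terms stay bounded and converge in
measure by Rellich's theorem.

(b) Let $\cW=W^{n,2}_\loc\cap C^0_\loc$. For $g\in\cW$ we have
$dg\in W^{n-1,2}_\loc$, so the same count applies if $\partial^jg$ is given
weight $j$. Thus products and compositions with smooth maps are continuous
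operations on $\cW$, and $(g,a)\mapsto g^*a$ is continuous from
$\cW\times W^{n-1,2}_\loc$ to $W^{n-1,2}_\loc$. By smooth approximation,
$|Q(a)|$ and $|F_a|$ are invariant under gauge changes of class $\cW$.

\subsection{Analytic tools}

On a ball, the Gagliardo-Nirenberg inequality \cite{Ni} states that
\begin{equation}\label{GN}
  \|\partial^ju\|_{L^s}\le C\|u\|_{W^{k,p}}^{j/k}\|u\|_{L^r}^{1-j/k},
  \qquad\tfrac1s=\tfrac jk\,\tfrac1p+\big(1-\tfrac jk\big)\tfrac1r,
\end{equation}
for $0\le j\le k$ and $1<p,r<\infty$.

The operator $La:=(L_1a,\,D^{n-2}d^*a)$ has order $n-1$ and injective symbol.
Indeed, let the symbol at $\xi\ne0$ annihilate $v$. The second component gives
$\iota_\xi v=0$. Then $\iota_\xi(\xi\wedge v)=|\xi|^2v$, and the first
component gives $v=0$. So $L^*L$ is strongly elliptic, and G\aa rding's
inequality reads
\begin{equation}\label{garding}
  \|\p\|_{W^{n-1,2}}\le C\big(\|L\p\|_{L^2}+\|\p\|_{L^2}\big)
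  \qquad\mbox{for }\p\in W^{n-1,2}_0 .
\end{equation}

\begin{theorem}[Uhlenbeck \cite{U2}; see {\cite[Thm.~6.3]{We}}]\label{uhl}
There are $\kappa_0,C>0$, depending only on $m,n,G$, with the following
property. Let the closed unit ball of $\R^m$ carry a smooth metric that is
$\kappa_0$-close in $C^1$ to the Euclidean one, and a smooth connection $A$
with $\|F_A\|_{L^n}\le\kappa_0$. Then in some trivialization the connection
form satisfies $d^*a=0$ and $\|a\|_{W^{1,n}}\le C\|F_A\|_{L^n}$.
\end{theorem}

This trivialization is smooth in the open ball. In fact, the theorem provides
a gauge change $u\in W^{2,p}$ with $p>n$, so that $du\in L^r$ for some $r>m$.
The condition $d^*a=0$ expresses $\Delta u$ as a quadratic polynomial in $du$
with coefficients smooth in $(x,u)$, and the usual $L^p$-bootstrap applies.

\section{Compactness in Uhlenbeck gauge}\label{sec:compact}

The next proposition will be used twice, on necks and on all of $M$. For the
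first use we let the metric vary.

\begin{proposition}\label{compact}
Let $X$ be an $m$-manifold with metrics $\gamma_i$ converging in
$C^\infty_\loc$ to a metric $\gamma$. Let $A_i$ be smooth connections on
bundles $P_i$ over $(X,\gamma_i)$ such that $\int_Xe(A_i)\dx$ is bounded and
\begin{equation}\label{noconc}
  \lim_{r\to0}\,\limsup_{i\to\infty}\ r^{2n-m}\int_{B_r(x)}|F_{A_i}|^n\dx=0
  \qquad\mbox{for all }x\in X.
\end{equation}
Let $V\subset X$ be open and relatively compact. Then $V$ is a finite union of
open sets $U_\alpha$ over which, for a subsequence, the $P_i$ have smooth
trivializations with the following properties.

(i) The connection forms $a^i_\alpha$ satisfy $d^*a^i_\alpha=0$ and converge
weakly in $W^{n-1,2}_\loc$. The transition functions $g^i_{\alpha\beta}$
converge uniformly, and weakly in $W^{n,2}_\loc$.

(ii) If $\int_Xe(A_i)\dx\to0$, then $a^i_\alpha\to0$ and
$dg^i_{\alpha\beta}\to0$ strongly in $W^{n-1,2}_\loc$.
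\end{proposition}

\textbf{Proof.} Constants $C$ do not depend on $i$, and constants $C_0$ depend
only on $m,n,G$.

\step{Step 1: Choice of gauges.}
Fix a small $\kappa=\kappa(m,n,G)\le\kappa_0$. By \eqref{noconc}, each point
of $\overline V$ is the center of a normal coordinate ball on which, after
rescaling to the unit ball $B_1$ and for large $i$, the hypotheses of
Theorem~\ref{uhl} hold with $\kappa$ in place of $\kappa_0$. There $A_i$ is
represented by a smooth form $a$ with
\begin{equation}\label{small}
  d^*a=0,\qquad
  \delta:=\|a\|_{L^{2n}(B_1)}\le C_0\|F_a\|_{L^n(B_1)}\le C_0\kappa\le1 .
\end{equation}
Finitely many of the concentric balls $B_{1/4}$ cover $\overline V$. Let the
$U_\alpha$ be their intersections with $V$.

\step{Step 2: The connection forms.} We claim that
\begin{equation}\label{apriori}
  \|a\|_{W^{n-1,2}(B_{1/2})}\le C\Lambda,
  \qquad\Lambda:=\|Q(a)\|_{L^2(B_1)}+\|F_a\|_{L^n(B_1)}.
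\end{equation}
Put $f(\rho)=\|a\|_{W^{n-1,2}(B_\rho)}$ and let
$\frac12\le\rho<\sigma<\frac34$. By \eqref{GN},
\[
  \|\partial^ja\|_{L^{2n/(j+1)}(B_\sigma)}
  \le Cf(\sigma)^{\frac j{n-1}}\,\delta^{1-\frac j{n-1}} .
\]
By H\"older's inequality and $\delta\le1$, the same right-hand side bounds the
$L^2(B_\sigma)$-norm of each monomial of order $j$ in $R(a)$. Now
$La=(Q(a)-R(a),0)$. We apply \eqref{garding} to $\eta a$, where $\eta$ is a
standard cutoff function between $B_\rho$ and $B_\sigma$, and then use Young's
inequality:
\begin{align*}
  f(\rho)&\le C\Lambda+C\sum_{j=0}^{n-2}f(\sigma)^{\frac j{n-1}}
     \Big(\frac{\delta}{(\sigma-\rho)^{n-1}}\Big)^{1-\frac j{n-1}}
  \le2^{-n}f(\sigma)+\frac{C\Lambda}{(\sigma-\rho)^{n-1}} .
\end{align*}
Take $\sigma$ halfway between $\rho$ and $\frac34$. The finite number
$\Theta=\sup_\rho(\frac34-\rho)^{n-1}f(\rho)$ then satisfies
$\Theta\le\frac12\Theta+C\Lambda$, which proves \eqref{apriori}.

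\step{Step 3: The transition functions.}
Write $g=g^i_{\alpha\beta}$, $a=a^i_\alpha$, $b=a^i_\beta$ on the intersection
$O$ of the two balls $B_{1/2}$. We differentiate $dg=gb-ag$ repeatedly, each
time substituting this equation for $dg$. This bounds $|\partial^kg|$ by
monomials of weight $k$ in $(a,b)$. By \eqref{apriori}, $dg$ is bounded in
$W^{n-1,2}_\loc(O)$, and it tends to $0$ there in case (ii).

It remains to prove equicontinuity. Since $d^*a=d^*b=0$, we have
$|\Delta g|\le C_0(|a|+|b|)|dg|$. For $\eta\in C_c^\infty(O)$ it follows that
\[
  |\Delta(\eta g)|\le C_0(|a|+|b|)\,|d(\eta g)|+C(\eta)(1+|a|+|b|).
\]
The $L^m$-norm of a $1$-form is scale invariant, so \eqref{small} gives
$\|a\|_{L^m}+\|b\|_{L^m}\le C_0\kappa$. In the nearly Euclidean unit ball
belonging to $\alpha$, the Sobolev and Calder\'on-Zygmund inequalities yield
\[
  \|d(\eta g)\|_{L^{2m}}\le C_0\|\Delta(\eta g)\|_{L^{2m/3}}
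  \le C_0\kappa\|d(\eta g)\|_{L^{2m}}+C(\eta).
\]
We fix $\kappa$ with $C_0\kappa\le\frac12$ and take $\eta=1$ on
$U_\alpha\cap U_\beta$. Then $\eta g$ is bounded in
$W^{1,2m}\subset C^{0,1/2}$. Weak compactness and the Arzel\`a-Ascoli theorem
finish the proof.\qed

Uniformly close cocycles define isomorphic bundles \cite[Prop.~3.2]{U2}.
Averaging, in the spirit of \cite{GKR}, gives a formula for the isomorphism.
Choose $\delta_G>0$ such that the nearest point projection $\pi$ onto $G$ is
smooth on the $2\delta_G$-neighborhood of $G$ in $\R^{N\times N}$.
Multiplication by elements of $G$ is isometric, so $\pi(uXv)=u\pi(X)v$ for
$u,v\in G$.

\begin{lemma}\label{patch}
Let $g$ and $\tilde g$ be cocycles on a finite open cover $\{U_\alpha\}$ with
$|g_{\alpha\beta}-\tilde g_{\alpha\beta}|\le\delta_G$, and let
$\{\chi_\alpha\}$ be a subordinate smooth partition of unity. Then
\begin{equation}\label{h}
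  h_\alpha:=\pi\Big(\sum_\lambda\chi_\lambda\,
  g_{\alpha\lambda}\tilde g_{\lambda\alpha}\Big):U_\alpha\to G
  \qquad\mbox{satisfies}\qquad
  g_{\alpha\beta}h_\beta=h_\alpha\tilde g_{\alpha\beta}.
\end{equation}
\end{lemma}

\textbf{Proof.} Call the sum $X_\alpha$. It is a convex combination of
matrices within $\delta_G$ of the identity, so $h_\alpha$ is defined. The
cocycle conditions give
$g_{\alpha\beta}X_\beta=X_\alpha\tilde g_{\alpha\beta}$. Apply $\pi$.\qed

\section{Absence of concentration}\label{sec:neck}

All balls in $M$ have radius below the injectivity radius.

\begin{lemma}\label{neck}
Let $m=2n$, $x\in M$ and $r_i\to0$. Let $A_i$ be smooth connections on bundles
over $B_{6r_i}(x)\setminus\overline B_{r_i}(x)$ with $\int e(A_i)\dx\to0$.
For a subsequence, there are smooth trivializations over
$B_{5r_i}(x)\setminus\overline B_{2r_i}(x)$ whose connection forms $b_i$,
pulled back by $y\mapsto\exp_x(r_iy)$, tend to $0$ in
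$W^{n-1,2}_\loc(B_5\setminus\overline B_2)$.
\end{lemma}

\textbf{Proof.} Rescaling does not change $\int e(A_i)\dx$, and the rescaled
metrics converge to the Euclidean one. Apply Proposition~\ref{compact} with
$V=B_5\setminus\overline B_2$. The cocycles $g^i$ converge uniformly and in
$\cW$ to a locally constant cocycle $g$. The flat bundle defined by $g$ has a
parallel section, because $V$ is simply connected. In other words, there are
locally constant $c_\alpha:U_\alpha\to G$ with
$g_{\alpha\beta}c_\beta=c_\alpha$.

Lemma~\ref{patch}, applied to $g^i$ and $g$, gives smooth maps
$h^i_\alpha\to1$ in $\cW$ with
$g^i_{\alpha\beta}h^i_\beta c_\beta=h^i_\alpha c_\alpha$. So the
$h^i_\alpha c_\alpha$ define a trivialization over $V$. Its connection form
$(h^i_\alpha c_\alpha)^*a^i_\alpha$ tends to $0$ by
Section~\ref{sec:count}(b).\qed

For $m<2n$ we call every nonempty class $\cP$ of bundles over $M$
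\emph{admissible}. For $m=2n$ we require in addition that $\cP$ contain every
bundle that is isomorphic to a member of $\cP$ outside some closed ball. Let
$I$ be the infimum of $E$ over all smooth connections on bundles in $\cP$.

\begin{proposition}\label{nobubble}
Let $\cP$ be admissible, and let $A_i$ be smooth connections on bundles
$P_i\in\cP$ with $E(A_i)\to I$. Then $\int_Me(A_i)\dx$ is bounded, and a
subsequence satisfies \eqref{noconc}.
\end{proposition}

\textbf{Proof.} The bound comes from Lemma~\ref{kato}, and it implies
\eqref{noconc} if $m<2n$. Let $m=2n$. We pass to a subsequence for which the
measures $e(A_i)\dx$ converge weakly to a finite measure $\mu$.

Suppose that the limit in \eqref{noconc} exceeds some $\eps>0$ at a point $x$.
For balls centered at $x$ we have
$\mu(\overline B_{6r}\setminus B_r)\le\mu(\overline B_{6r}\setminus\{x\})\to0$
as $r\to0$. A diagonal choice therefore gives a further subsequence and radii
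$r_i\to0$ with
\begin{equation}\label{bubble}
  \int_{B_{r_i}}|F_{A_i}|^n\dx>\eps,\qquad
  \int_{B_{6r_i}\setminus B_{r_i}}e(A_i)\dx\to0 .
\end{equation}
Take $b_i$ from Lemma~\ref{neck}. Let
$\eta_i=\eta(\mathrm{dist}(x,\cdot)/r_i)$, where $\eta$ is smooth, $\eta=0$ on
$[0,3]$ and $\eta=1$ on $[4,\infty)$. We split $A_i$ into two smooth
connections over $M$:
\[
\begin{array}{c|ccc}
 & B_{3r_i} & B_{4r_i}\setminus B_{3r_i} & M\setminus B_{4r_i}\\ \hline
 A_i' & \mbox{trivial} & \eta_ib_i & A_i\\
 A_i'' & A_i & (1-\eta_i)b_i & \mbox{trivial}
\end{array}
\]
Their bundles are obtained by gluing a part of $P_i$ to a trivial bundle, by
means of the trivialization of the neck. On the middle region the energies of
$A_i$, $A_i'$ and $A_i''$ all tend to $0$, by Lemma~\ref{neck},
Section~\ref{sec:count}(a) and the scale invariance of $\int e\dx$. Hence
\[
  E(A_i')+E(A_i'')=E(A_i)+o(1)=I+o(1).
\]
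The bundle of $A_i'$ belongs to $\cP$, so $E(A_i')\ge I$ and thus
$E(A_i'')\to0$. Lemma~\ref{kato} gives $\|F_{A_i''}\|_{L^n}\to0$, which
contradicts \eqref{bubble}.\qed

\begin{remark}\rm
Although we do not need it, the removability of point singularities
\cite[Thm.~5.2]{GS} follows from the same cutoff. Let $A$ be of class
$W^{n-1,2}_\loc$ over a punctured $2n$-ball, with $\int e(A)\dx<\infty$, and
let $\rho$ be small. Choose $r_i\to0$ and smooth $A_i\to A$ in
$W^{n-1,2}_\loc$ with
$\int_{B_\rho\setminus B_{r_i}}|e(A_i)-e(A)|\dx\to0$. The $A_i'$ are smooth
and have small energy on $B_\rho$, so by \eqref{apriori} their Coulomb forms
are bounded in $W^{n-1,2}(B_{\rho/2})$. Away from the center, the gauges are
bounded in $W^{n,2}_\loc$, as in Step~3 above. A weak limit is a gauge in
which $A\in W^{n-1,2}(B_{\rho/2})$.
\end{remark}

\section{Regularity of critical points}\label{sec:reg}

\begin{theorem}\label{reg}
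Let $U\subset M$ be open, and let $a\in W^{n-1,2}_\loc(U)$ with $d^*a=0$ be
critical for $E$ under smooth compactly supported variations.

(i) If $q$ is even, then $a$ is smooth.

(ii) If $q=n$ is odd, then $a\in W^{3n-4,p}_\loc$ for all $p<\infty$, and $a$
is smooth where $F_a\ne0$.
\end{theorem}

\textbf{Proof.} Take coordinates centered at any point of $U$. Put $B=B_\rho$
and $H=W^{n-1,2}_0(B)$, and consider the gauge fixed functional
\[
  J(b)=\int_B\big(|Q(b)|^2+|D^{n-2}d^*b|^2+|F_b|^q\big)\dx
      =\int_B\big(|Lb+R(b)|^2+|F_b|^q\big)\dx,
\]
where $R(b)$ is added to the first component of $Lb$. Since $d^*a=0$, the
derivative $J'(a)$ vanishes on $H$.

\step{Step 1: The Hessian is positive for small $\rho$.}
Let $\p\in H$ have norm $1$. As $|\cdot|^q$ is convex,
\begin{align*}
  J''(a)[\p,\p]\ge{}&2\|L\p+R'(a)\p\|_{L^2}^2
   -2\|Q(a)\|_{L^2(B)}\|R''(a)[\p,\p]\|_{L^2}\\
   &-C\int_B|F_a|^{q-1}|\p|^2\dx .
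\end{align*}
Extending $\p$ by zero to a fixed ball makes the Sobolev constants independent
of $\rho$. Since $\|\p\|_{L^2}\le C\rho$, \eqref{garding} gives
$\|L\p\|_{L^2}\ge c>0$ for all small $\rho$. On the other hand, the norms
$\|\partial^ja\|_{L^{2n/(j+1)}(B)}$, $\|Q(a)\|_{L^2(B)}$ and
$\|F_a\|_{L^n(B)}$ tend to $0$ with $\rho$, and every term of $R'(a)\p$
contains a factor $\partial^ja$. By H\"older's inequality,
$\|R'(a)\p\|_{L^2}$ and the two negative terms tend to $0$, uniformly in $\p$.
We fix $\rho$ so small that $J''(a)$ is coercive. It is then an isomorphism
$H\to H^*$.

\step{Step 2: Translations.}
Choose $\zeta\in C_c^\infty(B)$ with $\zeta=1$ near $0$. For small $t\in\R^m$,
the map $\Phi_t(x)=x+\zeta(x)t$ is a diffeomorphism of $B$. Let $a_t$ be the
pull-back of $a$ under $\Phi_t$, and let $J_t$ be the functional $J$ formed
with the pulled back metric. Then $a_t-a\in H$, and $a_t-a\to0$ in $H$ as
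$t\to0$. By invariance under diffeomorphisms, $\p=a_t-a$ solves
\begin{equation}\label{ift}
  J_t'(a+\p)=0\qquad\mbox{in }H^*.
\end{equation}
Using orthonormal frames and absorbing the volume density, we can write
$J_t(b)=\|T_1(t,b)\|_{L^2}^2+\|T_2(t,b)\|_{L^q}^q$ with Euclidean norms. Here
$T_1$ and $T_2$ are sums of monomials in $b$, of weight at most $n$ and $2$
respectively, with coefficients smooth in $(t,x)$. So they are smooth maps
into $L^2$ and $L^q$. The function $\|\cdot\|_{L^q}^q$ is a continuous
polynomial if $q$ is even. If $q=n$ is odd, it is of class $C^{n-1}$ by
Taylor's formula and H\"older's inequality, since the derivatives of $|v|^n$
of order $n-1$ are Lipschitz.

Thus the left-hand side of \eqref{ift} is of class $C^k$ in $(t,\p)$, where
$k=\infty$ in case (i) and $k=n-2\ge1$ in case (ii). By Step~1 and the
implicit function theorem, \eqref{ift} has a unique small solution, which is a
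$C^k$ function of $t$. Hence $t\mapsto a_t\in W^{n-1,2}(B)$ is $C^k$. Near the
origin $a_t(x)=a(x+t)$, so the $t$-derivatives at $t=0$ are the distributional
derivatives of $a$ there. We conclude that $a\in W^{n-1+k,2}_\loc(U)$, which
proves (i).

\step{Step 3: Odd $n$.}
Now $a\in W^{2n-3,2}_\loc$, and so $a\in L^r_\loc$ for all $r<\infty$ because
$2n-3\ge n$. The equation $J'(a)=0$ reads
\begin{equation}\label{EL}
  L^*La=-L^*R(a)-R'(a)^*Q(a)-\tfrac n2\,d_a^*\big(|F_a|^{n-2}F_a\big).
\end{equation}
The first two terms on the right are sums of monomials of order at most
$(n-1)+(n-2)=2n-3$. The last is bounded by products of derivatives of $a$ of
total order at most $n\le2n-3$. Suppose that $a\in W^{2n-3,p}_\loc$ for some
$p\ge2$. By \eqref{GN} with $r$ large, the right-hand side lies in $L^s_\loc$
for all $s<p$. Linear elliptic theory gives $a\in W^{2n-2,s}_\loc$, and the
Sobolev embedding lets us lower $1/p$ by any amount less than $1/m$, as long
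as it stays positive. Hence $a\in W^{2n-3,p}_\loc$ for all $p<\infty$.

Next suppose that $a\in W^{2n-3+j,p}_\loc$ for all $p<\infty$, where
$0\le j\le n-2$. The map $v\mapsto|v|^{n-2}v$ is of class $C^{n-2,1}$, so the
right-hand side of \eqref{EL} lies in $W^{j,p}_\loc$. Thus
$a\in W^{2n-2+j,p}_\loc$. This induction ends at $W^{3n-4,p}_\loc$. On the
open set $\{F_a\ne0\}$ it continues for all $j$.\qed

\section{Existence of minimizers}\label{sec:ex}

\subsection{The direct method}

\begin{theorem}\label{main}
Let $M$ be a closed Riemannian manifold of dimension $m\le2n$, $G$ a compact
Lie group, $\cP$ an admissible class of $G$-bundles, and $E=Y_n$ or $E=Z_n$.
Then some $P\in\cP$ carries a connection $A$ with $E(A)=I$. It minimizes $E$
among all $W^{n-1,2}$-connections on bundles in $\cP$.

If $E=Z_n$, or if $n$ is even, $A$ is smooth. If $E=Y_n$ with $n$ odd, $A$ is
of class $W^{3n-4,p}$ for all $p<\infty$, hence $C^{3n-5,\tau}$ for all
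$\tau<1$, and it is smooth where $F_A\ne0$.
\end{theorem}

\textbf{Proof.} Take smooth connections $A_i$ on bundles $P_i\in\cP$ with
$E(A_i)\to I$. By Proposition~\ref{nobubble}, we may apply
Proposition~\ref{compact} with $V=X=M$. In the limit we obtain forms
$a_\alpha\in W^{n-1,2}_\loc$ with $d^*a_\alpha=0$ and a cocycle $g$ of class
$\cW$. They still satisfy \eqref{trans}.

Fix $j$ so large that $|g_{\alpha\beta}-g^j_{\alpha\beta}|\le\delta_G$, and
define $h_\alpha\in\cW$ by \eqref{h} with $\tilde g=g^j$. Then the forms
$h_\alpha^*a_\alpha$ define a $W^{n-1,2}$-connection $A$ on $P:=P_j$. By gauge
invariance and weak lower semicontinuity (Section~\ref{sec:count}),
\[
  E(A)=\sum_\alpha\int\chi_\alpha\big(|Q(a_\alpha)|^2+|F_{a_\alpha}|^q\big)\dx
  \le\lim_{i\to\infty}E(A_i)=I .
\]
By Section~\ref{sec:count}(a), $I$ is also the infimum over
$W^{n-1,2}$-connections. So $A$ is a minimizer.

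For $\p\in C_c^\infty(U_\alpha)$, the form $h_\alpha^*(a_\alpha+\p)$, extended
by $A$, is a competitor on $P$. Hence each $a_\alpha$ is critical, and
Theorem~\ref{reg} applies to it. By \eqref{trans}, the $g_{\alpha\beta}$ have
one more derivative than the $a_\alpha$. By \eqref{h}, so do the $h_\alpha$.
Thus $A$ is as regular as the $a_\alpha$.\qed

\subsection{The critical and the subcritical dimensions}

\begin{corollary}\label{crit}
Let $m=2n$, and let $P_0$ be an $SU(k)$-bundle over $M$. Then $Y_n$ and $Z_n$
each have a minimizer, with the regularity stated in Theorem~\ref{main}, among
the connections on all $SU(k)$-bundles $P$ with $c_j(P)=c_j(P_0)$ for
$j=1,\ldots,n-1$.
\end{corollary}

\textbf{Proof.} For a closed ball $K$, excision gives
$H^\ell(M,M\setminus K)=0$ for $\ell<m$, with real or integer coefficients.
So the restriction $H^{2j}(M)\to H^{2j}(M\setminus K)$ is injective for
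$j\le n-1$. By naturality of the Chern classes, the class of bundles in
question is admissible.\qed

\begin{corollary}\label{sub}
Let $m<2n$, and let $P$ be a bundle over $M$ with any compact structure group.
Then $Y_n$ and $Z_n$ each have a minimizer, with the regularity stated in
Theorem~\ref{main}, among the $W^{n-1,2}$-connections on $P$.
\end{corollary}

\textbf{Proof.} Take $\cP=\{P\}$.\qed

\subsection{Optimality for odd $n$}

\begin{proposition}\label{example}
Let $n\ge3$ be odd and $3\le m\le2n$. There is a $U(1)$-bundle over a closed
Riemannian $m$-manifold on which no minimizer of $Y_n$ is of class $C^{3n-4}$.
\end{proposition}

\textbf{Proof.} Let $\Sigma$ be a closed oriented Riemannian surface of genus
two. The real part of a holomorphic $1$-form with a simple zero is harmonic
and has a nondegenerate zero. This is an open condition, and rational
cohomology classes are dense. So there is a harmonic $1$-form $\omega$ with a
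nondegenerate zero and with periods in $2\pi\Z$.

Let $\Delta=d^*d$. For $\eps>0$, let $v\in W^{n-1,2}(\Sigma)$ minimize the
convex functional
\[
  \int_\Sigma\big(|\Delta^{(n-1)/2}v|^2+\eps|\beta|^n\big)\dx,
  \qquad\beta:=\omega+dv,
\]
among functions of mean zero. Then
\begin{equation}\label{exEL}
  2\Delta^{n-1}v+n\eps\,d^*\big(|\beta|^{n-2}\beta\big)=0 .
\end{equation}
Comparison with the zero function shows that $v\to0$ in $W^{n-1,2}$ as
$\eps\to0$. So $\beta$ is bounded in every $L^p$, $p<\infty$, and \eqref{exEL}
gives $v\to0$ in $W^{2n-3,p}$, hence in $C^2$. We fix $\eps$ so small that
$\beta$ has a nondegenerate zero $x_0$.

Let $M=\Sigma\times(\R/\ell\Z)\times T^{m-3}$ with the product metric, where
$\ell^{2-n}=\eps$, and let $\theta$ be arclength on the circle. We identify
$\mathfrak u(1)$ with $\R$. The form $\ell^{-1}\omega\wedge d\theta$ has
periods in $2\pi\Z$, so it is the curvature of a smooth $U(1)$-connection.
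Adding $\ell^{-1}v\,d\theta$ gives a connection with curvature
$F=\ell^{-1}\beta\wedge d\theta$. Equation \eqref{exEL} says that
$2d^*(dd^*)^{n-2}F+n\,d^*(|F|^{n-2}F)=0$, which is the Euler-Lagrange equation
of $Y_n$. In the abelian case $Y_n$ is a strictly convex function of the
curvature. So this connection is a minimizer, and every minimizer has
curvature $F$.

Suppose that a minimizer is $C^{3n-4}$. Then so is $v$, and \eqref{exEL} shows
that $w:=-d^*(|\beta|^{n-2}\beta)$ is $C^{n-2}$. In normal coordinates at
$x_0$ we have $\beta=Sx+O(|x|^2)$ with $S$ symmetric and invertible. Therefore
$w=w_0+O(|x|^{n-1})$, where
\[
  w_0(x)=|Sx|^{n-2}\,\mathrm{tr}\,S+(n-2)|Sx|^{n-4}\langle S^2x,Sx\rangle .
\]
The function $w_0$ is positively homogeneous of degree $n-2$, so it must be
the Taylor polynomial of $w$. It is even and has odd degree, hence $w_0=0$.
Evaluating at the eigenvectors of $S$ gives $\mathrm{tr}\,S+(n-2)\lambda=0$
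for both eigenvalues $\lambda$. This forces $S=0$, a contradiction.\qed

\begin{remark}\label{rem:odd}\rm
A different normalization of the norm on $\mathfrak u(1)$ only changes $\ell$.
Under the inclusion $U(1)\subset SU(2)$ the connection above remains critical,
since variations with values in $\mathfrak u(1)^\perp$ do not change $Y_n$ to
first order. So for odd $n$, the smoothness of critical points on which the
proof of \cite[Thm.~8.3]{GS} relies fails even for $G=SU(2)$ and $m=2n$. We do
not know whether the global $SU(k)$-minimizers of Corollary~\ref{crit} can
fail to be smooth.
\end{remark}

\end{document}
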